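\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbS{\mathbb{S}}
\def\Loc{\mathbf{Loc}}
\def\Cau{\mathbf{Cau}}
\def\FQFT{\mathbf{FQFT}}
\def\AQFT{\mathbf{AQFT}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\U{\mathcal{U}}
\def\sS{\mathsf{S}}
\def\dS{\mathrm{dS}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rce}{rce}

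\title{Locality from functoriality: an equivalence between the Schr\"odinger and Heisenberg pictures of Lorentzian QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that a functor which assigns Hilbert spaces to closed Cauchy surfaces of one fixed topology, and unitary operators to globally hyperbolic bordisms between them, determines a locally covariant algebraic quantum field theory (AQFT). Einstein causality, additivity and the time-slice axiom are consequences of functoriality. No corners, partial Cauchy surfaces or continuity assumptions are needed. Conversely, every irreducible sector of an AQFT with inner relative Cauchy evolution extends to a projective functor of this kind. The main result is an equivalence between irreducible functorial theories with local anomaly and pairs consisting of an AQFT generated by its stress tensor and a faithful irreducible sector. We also prove that, in spacetime dimension at least three, a split AQFT with a de Sitter vacuum and no superselection sectors is determined by its Hilbert spaces and propagators. This fails in dimension two.
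\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, functorial quantum field theory, Lorentzian bordisms, relative Cauchy evolution, superselection sectors
\paragraph*{MSC 2020:} 81T05, 81T20, 46L60, 53C50

\tableofcontents

\section{Introduction and summary}
A quantum field theory (QFT) can be described through its states or through its observables. Functorial QFT (FQFT) \cite{Atiyah,Segal} takes the first route and assigns state spaces to hypersurfaces and propagators to bordisms. Algebraic QFT (AQFT) \cite{HK,BFV} takes the second and assigns operator algebras to regions of spacetime. In quantum mechanics these are the Schr\"odinger and Heisenberg pictures, and they are equivalent. In field theory there is an apparent obstacle. An AQFT records where in space an observable is localized, whereas a globally hyperbolic bordism is a cylinder which evolves all of space at once.

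The existing comparison theorems deal with this by building spatial locality into the functorial side. Schreiber \cite{Schreiber} obtains nets of algebras from $2$-functors defined on regions with corners; see also \cite{JF}. Bunk, MacManus and Schenkel \cite{BMS1} showed that every AQFT has an underlying FQFT on the ordinary Lorentzian bordism category, and that this assignment is not an equivalence in spacetime dimension $m\geq 2$. In \cite{BMS2} they enlarge the bordism category to an operad of partial Cauchy surfaces and prove an equivalence theorem for algebra-valued functors on it. They also explain why they do not expect an equivalence involving state spaces. Unitary functors on real-analytic Lorentzian bordisms do arise in the work of Kontsevich and Segal \cite{KS}, whose discussion of locality relies on an extension to complex metrics.

The aim of this paper is to show that ordinary bordisms already contain the local structure, and to deduce an equivalence between the two pictures. The idea is to compare two bordisms whose metrics differ only in a compact set $K$. The ratio of their propagators is a unitary operator, which we declare to be localized in $K$. The task is to prove that these operators obey the axioms of AQFT, that their relations do not depend on the surrounding spacetime, and that nothing else is needed to recover the functor.

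We now describe the results in the order of the paper. Section \ref{sec:prelim} contains the definitions. We fix a closed connected $(m-1)$-manifold $\Sigma$ and consider FQFTs on bordisms with Cauchy surface $\Sigma$. Propagators may be defined only up to phases. In that case we require the anomaly to be \emph{local}, a condition on the phases alone which is automatic for honest unitary functors. In Section \ref{sec:groupoid}, we prove that the bordism groupoid is generated by arbitrarily small metric perturbations, and that the subgroups generated in regions satisfy additivity and the time-slice axiom.

In Section \ref{sec:FtoA}, we prove that \emph{every FQFT with local anomaly determines a locally covariant AQFT} (Theorem \ref{theo:reconstruction}). This AQFT is defined on all spacetimes with Cauchy surface $\bbR^{m-1}$. It therefore gives a net of $C^*$-algebras on every globally hyperbolic spacetime, and a Poincar\'e covariant net on Minkowski spacetime.

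In Section \ref{sec:equivalence}, we prove the converse. If an AQFT has inner relative Cauchy evolution, then \emph{each of its irreducible sectors has a Schr\"odinger picture} (Theorem \ref{theo:sector}). Together these results give, for every $m\geq 2$ and every $\Sigma$, an equivalence of groupoids
\begin{equation}
\FQFT_\Sigma\,\simeq\,\AQFT_\Sigma
\end{equation}
between irreducible FQFTs with local anomaly and AQFTs generated by their stress tensor together with a faithful irreducible sector (Theorem \ref{theo:equivalence}). The inequivalent representations of the observables are thus no obstruction: they label the Schr\"odinger pictures. This is consistent with \cite[Section 6]{BMS2}, since our Cauchy surfaces are compact and our Hilbert spaces have no distinguished vectors.

In Section \ref{sec:complete}, we turn to theories which need not be generated by their stress tensor. We prove that \emph{for $m\geq 3$ a complete AQFT on the sphere is determined up to isomorphism by its underlying FQFT} (Theorem \ref{theo:complete}). Here complete means that the theory has a de Sitter vacuum, has the split property and has no other sectors. The two holomorphic lattice theories of rank $16$ show that the statement fails for $m=2$. Appendix \ref{app:Lorentz} contains the geometric lemmas.

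Several ideas are taken from earlier work. Generating observables by $S$-matrices subject to causal factorization goes back to Bogoliubov; its $C^*$-algebraic form is due to Buchholz and Fredenhagen \cite{BF}. Lemma \ref{lem:step} adapts the derivations of the time-slice axiom in \cite{CF,BDFR}. The closest earlier work is that of Strohmaier \cite{Strohmaier}, who shows that a stress tensor which is a local field implies the local time-slice property. There the local theory is given from the start, while here it has to be constructed. Our deformation arguments follow \cite{FNW,Fewster}, and Theorem \ref{theo:sector} is an analogue in all dimensions of results on chiral conformal nets \cite{DFK,Henriques}. Theorem \ref{theo:complete} is suggested by the theorem of Carpi and Conti \cite{CC} on the subnet generated by local energy-momentum in Minkowski spacetime, combined with Doplicher--Roberts reconstruction \cite{DR}. Our proof uses neither. It uses path continuation of Connes fusion as in \cite{Gui} and a disintegration argument from \cite{KLM}.

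\section{\label{sec:prelim}Preliminaries on algebraic and functorial QFTs}
We refer to \cite{ONeill} for causality theory. Let $m=n+1\geq 2$. A \emph{spacetime} $M$ is an oriented and time-oriented globally hyperbolic Lorentzian $m$-manifold, with metric usually called $g$. The category $\Loc$ has as morphisms the isometric open embeddings which preserve both orientations and have causally convex image. A \emph{region} is a causally convex open subset. A region or morphism is \emph{Cauchy} if it, or its image, contains a Cauchy surface.

Cauchy surfaces are always smooth and spacelike. If $V$ is open in a Cauchy surface $S$, then $D(V)=\{p: J(p)\cap S\subseteq V\}$ is a region with Cauchy surface $V$. A \emph{ball} is the interior of a smoothly embedded closed $n$-disc, and $V\Subset V'$ means that $\overline V$ is a compact subset of $V'$. A \emph{temporal function} is a smooth function with timelike differential which increases to the future. We use two theorems of Bernal and S\'anchez \cite{BS}:
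\begin{itemize}
\item[(BS1)] Every Cauchy surface is the zero set of a surjective temporal function $t:M\to\bbR$ whose level sets are Cauchy surfaces. Such a function is called Cauchy temporal, and it gives a splitting $M\cong\bbR\times S$.
\item[(BS2)] Every compact acausal spacelike hypersurface with boundary is contained in a Cauchy surface.
\end{itemize}

Flowing along a timelike vector field identifies any two Cauchy surfaces of $M$, uniquely up to isotopy. Fix a closed connected oriented $n$-manifold $\Sigma$.
\begin{defi}
(a) A spacetime is \emph{elementary} if its Cauchy surfaces are diffeomorphic to $\bbR^n$. These spacetimes form a full subcategory $\Loc^{\mathrm e}\subseteq\Loc$.

(b) A \emph{spacetime of type $\Sigma$} is a spacetime with a \emph{marking}, i.e.\ an isotopy class of orientation preserving diffeomorphisms from $\Sigma$ to its Cauchy surfaces. With the Cauchy morphisms that preserve markings they form a category $\Cau_\Sigma$. The \emph{bordism groupoid} $\Pi$ is obtained by inverting all morphisms of $\Cau_\Sigma$. We write $\Gamma(M)=\mathrm{Aut}_\Pi(M)$.
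\end{defi}

Elementary regions form a basis for the topology of any spacetime. A \emph{cylinder} is a manifold $I\times\Sigma$, with $I\subseteq \bbR$ an open interval, with a Lorentzian metric for which $dt$ is timelike. Since $\Sigma$ is compact, this is a spacetime of type $\Sigma$.

\begin{defi}
Let $t$ be a temporal function on a region $U\subseteq M$. We denote by $\P(U,t)$ the set of Lorentzian metrics $g'$ on $M$ which equal $g$ outside a compact subset of $U$ and for which $dt$ is timelike on $U$. A \emph{perturbation} of $M$ is an element of some $\P(U,t)$. Its \emph{support} is $\supp(g'-g)$.
\end{defi}

A metric for which $dt$ is timelike is the same as a pair $(\nu,\gamma)$, where $\nu$ is the unit normal to the level sets with $dt(\nu)>0$ and $\gamma$ is a positive metric on $\ker dt$. To \emph{interpolate} between such metrics means to take pointwise convex combinations of these pairs. Perturbations push forward along $\Loc$-morphisms, by extending with the metric of the target.

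Let $g'$ be a perturbation supported in a compact set $K$. By Lemma \ref{lem:pert}, replacing $g$ by $g'$ gives a spacetime $M[g']$, and $M^\pm=M\setminus J^\mp(K)$ are Cauchy regions in both $M$ and $M[g']$. We obtain zig-zags of Cauchy morphisms
\begin{equation}
r(g,g')\,:\,M\leftarrow M^-\to M[g']\quad,\qquad a(g,g')\,:\,M\leftarrow M^+\to M[g']\quad.
\end{equation}
If $M$ has type $\Sigma$, then they are morphisms of $\Pi$ which do not depend on $K$, and we set
\begin{equation}
s_M(g')\,=\,a(g,g')^{-1}\,r(g,g')\,\in\,\Gamma(M)\quad.
\end{equation}
Directly from the definition, every $f:M\to N$ in $\Cau_\Sigma$ satisfies
\begin{equation}\label{eqn:natural}
f\,s_M(g')\,f^{-1}\,=\,s_N(f_*g')\quad.
\end{equation}

Let $U$ be an elementary spacetime. A zig-zag in $\Cau_\Sigma$ is \emph{under $U$} if each spacetime in it is equipped with a $\Loc$-morphism from $U$ and all arrows commute with these. A \emph{loop under $U$} starts and ends at the same morphism $f:U\to M$. By \eqref{eqn:natural}, such a loop commutes in $\Gamma(M)$ with $s_M(f_*g')$ for all perturbations $g'$ of $U$.

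\begin{defi}\label{def:FQFT}
An \emph{FQFT of type $\Sigma$} is a functor $Z$ from $\Cau_\Sigma$, or equivalently from $\Pi$, to the groupoid of non-zero Hilbert spaces and unitaries modulo phases. It is \emph{irreducible} if $\Gamma(M)$ acts irreducibly on $Z(M)$. It has \emph{local anomaly} if, for each loop $x$ under an elementary $U$ based at $f:U\to M$ and each perturbation $g'$ of $U$, the unitaries representing $Z(x)$ and $Z(s_M(f_*g'))$ commute.
\end{defi}

\begin{rem}
A globally hyperbolic bordism in the sense of \cite{BMS1} is given by a zig-zag of Cauchy morphisms between collars of Cauchy surfaces, so $Z$ assigns a propagator to it. Conversely, a functor on the bordism category which sends all bordisms to isomorphisms gives a functor on Cauchy morphisms, by identifying its values on the different Cauchy surfaces of a spacetime \cite[Theorem 4.11]{BMS1}. Definition \ref{def:FQFT} is therefore the Atiyah--Segal definition for these bordisms. A functor on unmarked spacetimes restricts to one on marked spacetimes.

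The two unitaries in the last condition always commute up to a phase. Hence the condition only concerns the central extension of $\Pi$ defined by $Z$, and it holds for every honest unitary functor. It cannot be dropped. Assign to a bordism the operator $\exp i(\alpha P+\beta Q)$ on $L^2(\bbR)$, where $P,Q$ are momentum and position, $\alpha$ is the volume and $\beta$ is the integral of the squared scalar curvature. This is a projective functor for which causally disjoint perturbations do not commute.
\end{rem}

\begin{rem}\label{rem:KG}
The massive Klein--Gordon field in $m=4$ is an example. On a spatially compact spacetime all pure quasi-free Hadamard states are unitarily equivalent \cite{Wald,Verch}, so their Fock spaces define an FQFT $Z$. A loop under $U$ fixes the Weyl operators of $U$. For $g'$ supported in $U$, the symplectic map implemented by $Z(s_M(g'))$ differs from the identity by a map into the one-particle subspace of $U$, so it fixes the symplectic complement of that subspace. By Araki's duality \cite{Araki}, $Z(s_M(g'))$ lies in the von Neumann algebra of $U$. Hence the anomaly is local. The functor $Z\otimes\overline Z$ is honestly unitary.
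\end{rem}

\begin{defi}\label{def:AQFT}
An \emph{AQFT} is a functor $\AAA$ from $\Loc^{\mathrm e}$ to unital $C^*$-algebras and injective unital $*$-homomorphisms which satisfies the following axioms.
\begin{itemize}
\item \emph{Einstein causality:} the algebras of causally disjoint elementary regions of $O$ commute in $\AAA(O)$.
\item \emph{Time-slice axiom:} Cauchy morphisms are sent to isomorphisms.
\item \emph{Additivity:} $\AAA(O)$ is generated by the algebras of any cover of $O$ by elementary regions.
\end{itemize}
The zig-zag $a^{-1}r$ then induces an automorphism $\rce_O(g')$ of $\AAA(O)$, the \emph{relative Cauchy evolution} \cite{BFV}. A \emph{stress tensor} (in exponentiated form) is a family of unitaries $\sS_O(g')\in\AAA(O)$, given up to phases and natural in $O$, with $\Ad\sS_O(g')=\rce_O(g')$ for all perturbations $g'$.
\end{defi}

\begin{defi}
A \emph{sector} of $\AAA$ on a spacetime $M$ is a family of representations $\pi_U:\AAA(U)\to\L(H)$ on one Hilbert space, indexed by the elementary regions $U\subseteq M$, which is compatible with inclusions and sends causally disjoint regions to commuting algebras. It is \emph{irreducible} if these algebras together act irreducibly, and \emph{faithful} if every $\pi_U$ is injective.
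\end{defi}

\section{\label{sec:groupoid}Local structure of the bordism groupoid}
In this section we study the loops $s_M(g')$ without reference to any functor. We isolate two relations among them and then work out their consequences.

\begin{defi}
A \emph{causal family} on a spacetime $O$ is a map $s$ from the perturbations of $O$ to a group $G$, with $s(g)=1$, such that:
\begin{itemize}
\item[(C1)] $s(\varphi^*g')=s(g')$ whenever $\varphi$ is a compactly supported diffeomorphism and both metrics are perturbations.
\item[(C2)] Let $g_0,g_+,g_-\in\P(U,t)$ and $K_\pm=\supp(g_\pm-g_0)$. If $J^+(K_+)\cap K_-=\varnothing$ in $O[g_0]$, then
\begin{equation}
s(g_++g_--g_0)\,=\,s(g_+)\,s(g_0)^{-1}\,s(g_-)\quad.
\end{equation}
\end{itemize}
For $N\subseteq O$ open, $G(N)$ is the subgroup generated by the $s(g')$ with $g'$ supported in $N$. If $t$ is temporal on $O$, then $G^t(N)$ is the subgroup generated by those with $g'\in\P(O,t)$.
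\end{defi}

By Lemma \ref{lem:pert}(a), causal families restrict along $\Loc$-morphisms.

\begin{lem}
If $M$ has type $\Sigma$, then $s_M$ is a causal family.
\end{lem}
\begin{proof}
For (C1), take $K$ to contain $\supp\varphi$. Then $\varphi:M[\varphi^*g']\to M[g']$ is an isomorphism which is the identity on $M^\pm$.

For (C2), note that $r(g',g'')\,r(g,g')=r(g,g'')$ on $\P(U,t)$, as one sees by using one set $K$ for all three, and likewise for $a$. Put $g_{+-}=g_++g_--g_0$. Lemma \ref{lem:mixed} provides a set $W$ which is a Cauchy region for $g_0,g_+,g_-$ and $g_{+-}$, and on which they agree. It avoids the future of $K_+$ and the past of $K_-$ for each of these metrics. Identifying $M[g_0]$ with $M[g_{+-}]$ through $W$, and passing through either $M[g_-]$ or $M[g_+]$, gives
\[
r(g_-,g_{+-})\,a(g_0,g_-)\,=\,a(g_+,g_{+-})\,r(g_0,g_+)\quad.
\]
Therefore
\begin{align*}
s_M(g_{+-})&=a(g,g_+)^{-1}\,a(g_+,g_{+-})^{-1}\,r(g_-,g_{+-})\,r(g,g_-)\\
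&=a(g,g_+)^{-1}\,r(g_0,g_+)\,a(g_0,g_-)^{-1}\,r(g,g_-)\,=\,s_M(g_+)\,s_M(g_0)^{-1}\,s_M(g_-)\quad.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:frag}
Let $s$ be a causal family and let $g'\in\P(U,t)$ have support $K$. For any open cover of $K$, the element $s(g')$ is a product of elements $s(g'')^{\pm1}$, where each $g''\in\P(U,t)$ is supported in $K$ and in one member of the cover.
\end{lem}
\begin{proof}
For $\chi\in C^\infty(U,[0,1])$, let $g_\chi$ interpolate from $g$ to $g'$ with weight $\chi$, and put $K_\chi=K\cap\supp\chi$. Embed $U$ in some $\bbR^k$. Every $g_\chi$-causal curve with endpoints in $K$ lies in the compact set $J^+(K)\cap J^-(K)\subseteq U$. On this set there is a constant $c$, independent of $\chi$, with $|v|\leq c\,dt(v)$ for all future-directed $g_\chi$-causal vectors $v$.

Let $f$ be a smooth function and $\rho>0$. Suppose that no future-directed causal curve of any $g_{\chi'}$ runs from $p\in K_\chi$ to $q\in K_\chi$ with $f(p)-f(q)\geq2\rho$. Let $b$ be the midpoint of the range of $f$ on $K_\chi$. Write $\chi=\chi_-+\chi_0+\chi_+$, with non-negative terms supported in $\{f\leq b-\rho\}$, $\{|f-b|\leq2\rho\}$ and $\{f\geq b+\rho\}$, respectively. By (C2),
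\[
s(g_\chi)\,=\,s(g_{\chi_0+\chi_+})\,s(g_{\chi_0})^{-1}\,s(g_{\chi_0+\chi_-})\quad.
\]
If $f$ has oscillation $\ell$ on $K_\chi$, then it has oscillation at most $\max(\ell/2+2\rho,4\rho)$ on the three new supports. After finitely many repetitions all oscillations are at most $5\rho$.

Start from $\chi=1$ and apply this with $f=t$ and $\rho=\delta$. A causal curve between two points of one of the resulting supports has length at most $5c\delta$. We can therefore apply the procedure to each coordinate of $\bbR^k$ in turn, with $\rho=3c\delta$. The final supports have diameter at most $15c\sqrt{k}\,\delta$, and $\delta$ is arbitrary.
\end{proof}

The following property of an open set $A\subseteq O$ will be used several times:
\begin{itemize}
\item[(P)] If $f$ is temporal near $p$, and $A$ contains all points near $p$ with $f<f(p)$, or all points near $p$ with $f>f(p)$, then $p\in A$.
\end{itemize}
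By Lemma \ref{lem:propagation}, if $A$ satisfies (P) and contains an open subset $V$ of a Cauchy surface, then it contains $D(V)$.

\begin{lem}\label{lem:step}
Let $s$ be a causal family on $O$, let $t$ be temporal on $O$ and let $G_0\subseteq G$ be a subgroup. The set $A$ of points which have a neighborhood $N$ with $G^t(N)\subseteq G_0$ satisfies (P).
\end{lem}
\begin{proof}
By symmetry we treat only the first case, with $f(p)=0$. Choose a region $U\ni p$ on which $f$ is temporal and such that $U\cap\{f<0\}\subseteq A$. By Lemma \ref{lem:frag}, $G^t(U\cap\{f<0\})\subseteq G_0$.

Take a vector field with compact support in $U$ which near $p$ is timelike and has $t$-derivative $1$. Let $\varphi$ be its flow for a small time $\epsilon>0$. Then $dt$ and $df$ are timelike for $g_+=\varphi^*g$, and for all pointwise convex combinations of the tensors $g$ and $g_+$. There are $\delta>0$ and a neighborhood $N\subseteq U$ of $p$ such that $f<-3\delta$ and $t\circ\varphi=t+\epsilon$ on $\varphi^{-1}(N)$. Put
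\[
g_0\,=\,g+\chi(f)\,(g_+-g)\quad,
\]
where $\chi:\bbR\to[0,1]$ is $1$ below $-2\delta$ and $0$ above $-\delta$.

Let $g'\in\P(O,t)$ be supported in $N$, and put $g_-=g_0+\varphi^*(g'-g)$. On $\varphi^{-1}(N)$ this metric equals $\varphi^*g'$ and $\varphi^*dt=dt$, so $g_-\in\P(O,t)$. We have $K_+\subseteq U\cap\{f\geq-2\delta\}$ and $K_-\subseteq U\cap\{f<-3\delta\}$. Since $U$ is a region of $O[g_0]$ on which $f$ is temporal, (C2) applies. As $g_++g_--g_0=\varphi^*g'$, we obtain
\[
s(g')\,=\,s(\varphi^*g')\,=\,s(\varphi^*g)\,s(g_0)^{-1}\,s(g_-)\,=\,s(g_0)^{-1}\,s(g_-)\quad.
\]
Both $g_0$ and $g_-$ are supported in $U\cap\{f<0\}$. Hence $s(g')\in G_0$ and $p\in A$.
\end{proof}

\begin{propo}\label{prop:family}
Let $s$ be a causal family on $O$ and let $N\subseteq O$ be open.
\begin{itemize}
\item[(a)] $G(N)$ is generated by the groups of any open cover of $N$.
\item[(b)] If $N$ contains an open subset $V$ of a Cauchy surface, then $G(D(V))\subseteq G(N)$. In particular, $G(N)=G(O)$ if $N$ is a Cauchy region.
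\end{itemize}
\end{propo}
\begin{proof}
Item (a) follows from Lemma \ref{lem:frag}. Let $t$ be temporal on $O$. Lemmas \ref{lem:step}, \ref{lem:propagation} and \ref{lem:frag} give
\begin{equation}\label{eqn:tslice}
G^t(D(V))\,\subseteq\,G^t(N)\quad.
\end{equation}
It remains to prove $G(N)=G^t(N)$ for every open $N$. Let $p\in N$ and let $t'$ be temporal on a region $U$ with $p\in U\subseteq N$. By Lemma \ref{lem:frag}, it suffices to show that $s(g')\in G^t(N)$ for all $g'\in\P(U,t')$ supported close enough to $p$.

Normalize $t(p)=t'(p)=0$. Choose a Cauchy surface $S$ of $U$ with $p\in I^+(S)$. On the compact set $L=J^-(p)\cap S$ we have $t'<0$, so $ct'<t-2$ on $L$ for some $c>0$. Let $\mu(x,y)$ be a smooth function which equals $\max(x,y)$ for $|x-y|\geq\frac12$ and whose partial derivatives are non-negative with sum $1$. Then $t''=\mu(t-1,ct')$ is temporal on $U$. It equals $ct'$ near $p$, and it equals $t-1$ on an open neighborhood $N'\subseteq U$ of $L$. Since $p\in D(N'\cap S)$, we may apply \eqref{eqn:tslice} to $U$ and $t''$. For $g'$ supported close to $p$ this gives $s(g')\in G^{t''}(N')\subseteq G^t(N)$.
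\end{proof}

\begin{theo}\label{theo:generation}
The groupoid $\Pi$ is connected. For every open cover of $M$, the group $\Gamma(M)$ is generated by the loops $s_M(g')$ with $g'$ supported in a member of the cover.
\end{theo}
\begin{proof}
Let $\Gamma_0(M)$ be the subgroup generated by all $s_M(g')$. By \eqref{eqn:natural} and Proposition \ref{prop:family}(b), every $f:M\to N$ satisfies $f\,\Gamma_0(M)f^{-1}=\Gamma_0(N)$. Hence there is a quotient groupoid $\overline\Pi=\Pi/\Gamma_0$, in which $r=a$. We construct morphisms $c_M:M\to C_*$ in $\overline\Pi$, to a fixed cylinder $C_*=(\bbR\times\Sigma,g_*)$, such that $c_Nf=c_M$ for all $f:M\to N$ in $\Cau_\Sigma$. Then $c_N^{-1}c_M$ is the only morphism $M\to N$ of $\overline\Pi$, and the theorem follows from Proposition \ref{prop:family}(a).

\emph{Cylinders.} Let $C=(I\times\Sigma,g)$. Choose an interval $I'\Subset I$ and $g_1\in\P(C_*,t)$ which equals $g$ on $I'\times\Sigma$. Let $c_C$ be the zig-zag $C\leftarrow I'\times\Sigma\to C_*[g_1]$ followed by $r(g_*,g_1)^{-1}$. Given a second choice $g_2$, let $g_3$ equal $g_1$ on and above $I'\times\Sigma$, and $g_2$ on and below it. The identification of $C_*[g_1]$ with $C_*[g_2]$ through $I'\times\Sigma$ is $r(g_3,g_2)\,a(g_1,g_3)$, which equals $r(g_1,g_2)$ in $\overline\Pi$. So $c_C$ does not depend on $g_1$. It is unchanged when $I'$ shrinks, and any two choices of $I'$ lie in a third. Hence $c_C$ is well defined and compatible with restriction to subintervals.

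\emph{Splittings.} By (BS1) there is an isomorphism $e:C\to M$ from a cylinder with $I=\bbR$. Put $c_e=c_Ce^{-1}$. If two such splittings agree over some interval, then they give the same morphism.

Let $e,e'$ be arbitrary splittings, with time functions $t,t'$. Choose $b,b'$ with $\{t'\leq b'\}\subseteq\{t<b\}$. Let $\alpha$ be smooth and non-decreasing, with $\alpha(x)=x$ for $x\leq b$ and $\alpha(x)=\alpha_\infty$ for large $x$. Let $\beta$ be smooth and vanish for $x\leq b'$, with $\beta'(x)>0$ for $x>b'$ and $\beta(x)=x-\alpha_\infty$ for large $x$. Then $\alpha(t)+\beta(t')$ is a proper temporal function. It equals $t$ in the far past and $t'$ in the far future. The trivializations $e$ and $e'$ of its two ends both respect the marking, so they extend to a splitting over $\bbR$. Therefore $c_e=c_{e'}$, and we call this morphism $c_M$.

\emph{Naturality.} Let $M\subseteq N$ be a Cauchy region. Choose Cauchy temporal functions $t_M,t_N$ with the same zero set. Let $\beta$ be smooth, non-decreasing, surjective and zero near $0$. Then $t_N+\beta(t_M)$ is a proper temporal function on $M$ which agrees with $t_N$ near the zero set. Hence $M$ and $N$ have splittings which agree over an interval, and $c_N$ restricts to $c_M$.
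\end{proof}

\begin{lem}\label{lem:zigzag}
Let $O$ be elementary and let $f_i:O\to M_i$, for $i=1,2$, be $\Loc$-morphisms to spacetimes of type $\Sigma$. For every ball $V$ in a Cauchy surface $S$ of $O$, there are a Cauchy region $U\subseteq D(V)$ containing $V$ and a zig-zag under $U$ from $f_1|_U$ to $f_2|_U$.
\end{lem}
\begin{proof}
Choose a ball $V'\Supset V$ in $S$. By (BS2), $f_i(\overline{V'})$ lies in a Cauchy surface $S_i$ of $M_i$. By the disc theorem \cite{Palais}, the markings are represented by diffeomorphisms $\psi_i:\Sigma\to S_i$ with $\psi_1^{-1}f_1=\psi_2^{-1}f_2$ on $\overline{V'}$. For small $\epsilon$, the normal exponential maps of the $S_i$ give Cauchy morphisms $C_i\to M_i$ from cylinders $C_i=((-\epsilon,\epsilon)\times\Sigma,g_i)$. The two metrics agree on $(-\epsilon,\epsilon)\times V'$, and both cylinders identify this set with the same subset of $O$.

Interpolate to obtain a perturbation $g_0$ of $C_1$ which equals $g_2$ for $|t|<\epsilon/2$ and whose support $K$ does not meet $(-\epsilon,\epsilon)\times V'$. If $\epsilon$ is small, then $K$ is causally disjoint from $(-\epsilon,\epsilon)\times V$. Let $\tau$ be Cauchy temporal on $O$ with zero set $S$. For small $\delta$, the region $U=D(V)\cap\{|\tau|<\delta\}$ lies in $(-\epsilon/2,\epsilon/2)\times V$. The required zig-zag is
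\[
M_1\leftarrow C_1\leftarrow C_1\setminus J^+(K)\to C_1[g_0]\leftarrow C_2\cap\{|t|<\epsilon/2\}\to M_2\quad.\qedhere
\]
\end{proof}

\section{\label{sec:FtoA}From functorial to algebraic QFTs}
We begin with a unique continuation principle. A \emph{net} on a spacetime $M$ assigns $C^*$-algebras $\BBB(U)$ to its elementary regions, with inclusions, such that additivity and the time-slice axiom hold. A \emph{local homomorphism} $\pi$ to a $C^*$-algebra $\C$ is a compatible family of unital $*$-homomorphisms $\pi_U:\BBB(U)\to\C$. It is indexed by a cover $\U$ of $M$ by elementary regions which is closed under passing to elementary subregions. By additivity, two local homomorphisms which agree near every point agree on every region where both are defined.

\begin{lem}\label{lem:continuation}
Let $V$ be open in a Cauchy surface and let $\C_0\subseteq\C$ be a $C^*$-subalgebra. If $\pi$ takes values in $\C_0$ near every point of $V$, then it does so near every point of $D(V)$. In particular, two local homomorphisms which agree near $V$ agree near every point of $D(V)$.
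\end{lem}
\begin{proof}
We check (P) for the set $A$ of points near which $\pi$ takes values in $\C_0$. Choose $U\in\U$ around $p$ on which $f$ is temporal and such that $U\cap\{f<f(p)\}\subseteq A$. For small $\delta>0$, the level set $\{f=f(p)-\delta\}$ contains a ball whose Cauchy development $U'$ in $U$ contains $p$. The region $U'\cap\{f<f(p)\}$ is Cauchy in $U'$. By additivity and the time-slice axiom, $\pi(\BBB(U'))\subseteq\C_0$. For the last statement, take the diagonal in $\C\oplus\C$.
\end{proof}

Let $Z$ be an FQFT with local anomaly. For a $\Loc$-morphism $f:O\to M$, with $O$ elementary and $M$ of type $\Sigma$, let
\begin{equation}
\BBB(f)\,\subseteq\,\L(Z(M))
\end{equation}
be the $C^*$-algebra generated by all unitaries representing $Z(s_M(f_*g'))$, for $g'$ a perturbation of $O$. By Proposition \ref{prop:family}, $U\mapsto\BBB(f|_U)$ is a net on $O$. The next lemma shows that it does not depend on $f$.

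\begin{lem}\label{lem:kappa}
Given $f_i:O\to M_i$, for $i=1,2$, there is a unique isomorphism $\kappa:\BBB(f_1)\to\BBB(f_2)$ such that $\kappa=\Ad Z(w)$ on $\BBB(f_1|_U)$ for every elementary $U\subseteq O$ and every zig-zag $w$ under $U$ from $f_1|_U$ to $f_2|_U$. It sends representatives of $Z(s_{M_1}(f_{1*}g'))$ to representatives of $Z(s_{M_2}(f_{2*}g'))$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:zigzag}, the regions $U$ which admit such a zig-zag cover $O$. Uniqueness follows by additivity. Since the anomaly is local, the restriction of $\Ad Z(w)$ to $\BBB(f_1|_U)$ does not depend on $w$. These maps thus form a local homomorphism $\kappa^0$ to $\L(Z(M_2))$.

Fix a Cauchy surface $S$ of $O$ and a ball $V\subset S$, and take $U$ and $w$ from Lemma \ref{lem:zigzag}. The pair $(s_{M_1}\circ f_{1*},s_{M_2}\circ f_{2*})$ is a causal family with values in $G=\Gamma(M_1)\times\Gamma(M_2)$. By \eqref{eqn:natural}, $G(U)$ lies in the subgroup of pairs $(x,wxw^{-1})$. By Proposition \ref{prop:family}(b), so does $G(D(V))$. Hence $\Ad Z(w)$ is an isomorphism $\BBB(f_1|_{D(V)})\to\BBB(f_2|_{D(V)})$ with the stated action on generators. It agrees with $\kappa^0$ near $V$, and therefore near every point of $D(V)$ by Lemma \ref{lem:continuation}.

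Now exhaust $S$ by balls $V$. The regions $D(V)$ exhaust $O$, and the isomorphisms just found are compatible by additivity. They extend by continuity to $\kappa$.
\end{proof}

\begin{constr}\label{constr:A}
By uniqueness, the maps $\kappa$ are compatible with composition and with restriction to subregions. If $O$ admits a morphism $f$ to a spacetime of type $\Sigma$, we define $\AAA_Z(O)$ by identifying all the algebras $\BBB(f)$ through $\kappa$. By Lemma \ref{lem:embedding}, the relatively compact elementary regions of an arbitrary elementary $O$ admit such morphisms, form a directed set and exhaust $O$. We define $\AAA_Z(O)$ in general as the inductive limit of their algebras. The two definitions agree when both apply, and $\AAA_Z$ is a functor on $\Loc^{\mathrm e}$ with injective maps.

The generators define unitaries $\sS_O(g')\in\AAA_Z(O)$ up to phases, naturally in $O$. For $M$ of type $\Sigma$ and $U\subseteq M$ elementary, we write $\pi^M_U$ for the identification of $\AAA_Z(U)$ with $\BBB(U\subseteq M)$. Since every $f:M\to N$ in $\Cau_\Sigma$ is a zig-zag under $U$,
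\begin{equation}\label{eqn:covariance}
\pi^N_{f(U)}\circ\AAA_Z(f|_U)\,=\,\Ad Z(f)\circ\pi^M_U\quad.
\end{equation}
\end{constr}

\begin{theo}\label{theo:reconstruction}
Let $Z$ be an FQFT of type $\Sigma$ with local anomaly, for example an honest unitary functor. Then $\AAA_Z$ is an AQFT, and $\sS$ is a stress tensor which generates it. Each $\pi^M$ is a faithful sector, and it generates the same von Neumann algebra as $Z(\Gamma(M))$.
\end{theo}
\begin{proof}
Every generator is supported in a region $O'$ as in Lemma \ref{lem:embedding}, which embeds in a spacetime of type $\Sigma$. Additivity follows from Proposition \ref{prop:family}(a) applied to $O'$. If $O_0\subseteq O$ is a Cauchy region, we choose $O'$ using a Cauchy surface of $O_0$. Then $O'\cap O_0$ is Cauchy in $O'$, and the time-slice axiom follows from Proposition \ref{prop:family}(b).

Let $U_1,U_2\subseteq M$ be causally disjoint elementary regions and let $g'$ be supported in $U_1$. Then $U_2\subseteq M^+\cap M^-$, so $s_M(g')$ is a loop under $U_2$. Since the anomaly is local, its representatives commute with $\BBB(U_2\subseteq M)$. This proves Einstein causality and shows that $\pi^M$ is a sector.

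If $O\subseteq M$ is elementary and $g'$ is supported in $O$, the zig-zag defining $\rce_O(g')$ maps into the one defining $s_M(g')$. Applying \eqref{eqn:covariance} to its four arrows gives $\rce_O(g')=\Ad\sS_O(g')$. By naturality this extends to inductive limits. The last claim is Theorem \ref{theo:generation}.
\end{proof}

\section{\label{sec:equivalence}The equivalence theorem}
In this section $\AAA$ is any AQFT with a stress tensor $\sS$. We will transport its sectors through the bordism groupoid. The main point is that a sector can be assembled from its values on small regions. A \emph{local sector} is a local homomorphism to $\L(H)$ which sends causally disjoint regions to commuting algebras. By additivity and compactness, it suffices to check this near every pair of causally disjoint points.

\begin{lem}\label{lem:gluing}
Every local sector $\pi$ on a spacetime extends uniquely to a sector.
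\end{lem}
\begin{proof}
By additivity it suffices to construct, for each elementary region $O$, a representation of $\AAA(O)$ which agrees with $\pi$ near every point of $O$. Fix a Cauchy surface $S$ of $O$, and write $A(V)=\AAA(D(V))\subseteq\AAA(O)$ for balls $V\subset S$. If balls $W\subseteq V$ cover $V$, then $\bigcup D(W)$ is a Cauchy region of $D(V)$, so the $A(W)$ generate $A(V)$.

Call a ball $W$ \emph{small} if $D(W)\in\U$. Call a ball $V$ \emph{good} if some representation $\pi_V$ of $A(V)$ agrees with $\pi$ on $A(W)$ for all small $W\subseteq V$. Such a representation is unique, and it is enough to check the condition on a cover of $V$.

\emph{Claim.} Let $\varphi$ be isotopic to the identity through diffeomorphisms supported in a compact subset $L$ of a small ball $V_0$. If $\varphi(\overline V)\subseteq V'$ and $V'$ is good, then $V$ is good.

Choose a ball $V_1$ with $L\subset V_1\Subset V_0$. Cover $\overline V$ by finitely many small balls $W_i$, with small balls $W_i'$ satisfying $\varphi(\overline{W_i})\subseteq W_i'\subseteq V'$. We can arrange that, for each $i$, either $W_i\cup W_i'\subseteq V_0$ or $W_i\cap V_1=\varnothing$. Lemma \ref{lem:moving}(a) gives a unitary $u=\sS_O(g')\in A(V_1)$ with $uA(V)u^*\subseteq A(V')$ and $uA(W_i)u^*\subseteq A(W_i')$ for all $i$. Define
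\[
\pi_V(x)\,=\,\pi(u)^*\,\pi_{V'}(uxu^*)\,\pi(u)\quad,\qquad x\in A(V)\quad.
\]
Let $x\in A(W)$ for a ball $W\subseteq V\cap W_i$. In the first case $\pi_{V'}(uxu^*)=\pi(uxu^*)$, and $u$ and $x$ both lie in $A(V_0)$, on which $\pi$ is a homomorphism. In the second case $W=\varphi(W)\subseteq V'$, $u$ commutes with $x$, and $\pi(u)$ commutes with $\pi(x)$. In both cases $\pi_V(x)=\pi(x)$, which proves the claim.

Any closed disc in $S\cong\bbR^n$ can be moved into a small ball by a compactly supported isotopy. By the fragmentation lemma for diffeomorphisms \cite[Section 2.1]{Banyaga}, the resulting diffeomorphism is a finite product of maps $\varphi$ as in the claim. By induction, every closed disc lies in a good ball. The $\pi_V$ therefore define a representation of $\AAA(O)$. It agrees with $\pi$ near $S$, and hence everywhere by Lemma \ref{lem:continuation}.
\end{proof}

\begin{propo}\label{prop:transport}
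For every $f:M\to N$ in $\Cau_\Sigma$, restriction $f^*$ is a bijection between the sectors on $N$ and on $M$ acting on a given Hilbert space. It preserves the generated von Neumann algebra, and $\pi$ is faithful if and only if $f^*\pi$ is.
\end{propo}
\begin{proof}
Injectivity and the statement on von Neumann algebras follow from Lemma \ref{lem:continuation}. For surjectivity, regard $M$ as a region of $N$ and let $\pi$ be a sector on $M$. Choose a Cauchy temporal function $t$ on $N$, with level sets $S_c$, such that $S_0\subset M$.

Fix $T>0$. Any two points of $\Sigma$ lie in a common ball. By compactness there is $\delta>0$ such that, for $|c|\leq T$, any two points of $N_c=\{|t-c|<\delta\}$ lie in $D(V)$ for a single ball $V\subset S_c$. Suppose that we have a sector on a region containing $S_c$. By the time-slice axiom it determines a representation of $\AAA(D(V))$ for each ball $V\subset S_c$. Two of these agree near every point of $D(V_1)\cap D(V_2)=D(V_1\cap V_2)$, by Lemma \ref{lem:continuation}. They thus define a local homomorphism on $N_c$. It is a local sector, by the choice of $\delta$ and Einstein causality in $\AAA(D(V))$. By Lemma \ref{lem:gluing} it extends to a sector on $N_c$.

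Start from $c=0$ and repeat this in steps of $\delta/2$ in both directions. By Lemma \ref{lem:continuation}, the results agree on overlaps, with $\pi$, and for different $T$. We obtain a local homomorphism on $N$ which is a sector on a neighborhood of each $S_c$.

Let $p\in S_c$ and $q$ be causally disjoint. Choose a ball $V_1\ni p$ and an open set $V_2\supseteq J(q)\cap S_c$ in $S_c$, with disjoint closures. The algebras near $V_2$ are mapped into the commutant of the image of $\AAA(D(V_1)\cap N_c)$. By Lemma \ref{lem:continuation}, the same holds near $q\in D(V_2)$. We thus have a local sector on $N$, and Lemma \ref{lem:gluing} proves surjectivity.

Finally, suppose that $\pi_U$ is injective and that an elementary region $O$ meets $U$. Choose a Cauchy surface $S$ of $O$ and a ball $W'\subset S$ with $D(W')\subseteq U$. By Lemma \ref{lem:moving}(a), the algebra of every ball in $S$ is unitarily conjugate in $\AAA(O)$ to a subalgebra of $\AAA(D(W'))$. Hence $\pi_O$ is injective. As our spacetimes are connected, a sector is faithful as soon as one component is injective.
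\end{proof}

Sectors can therefore be pulled back along every morphism of $\Pi$.

\begin{lem}\label{lem:inner}
Let $\pi$ be a sector on a spacetime $M$ of type $\Sigma$, and let $g'$ be supported in an elementary region $U$. Then $s_M(g')^*\pi=\Ad\pi_U(\sS_U(g'))\circ\pi$.
\end{lem}
\begin{proof}
On $U$ the left side is $\pi_U\circ\rce_U(g')$, so the two sides agree there. Choose balls $V\Subset V'$ in a Cauchy surface of $U$ such that the development $U_0$ of $V$ in $U$ contains the support. Extend $\overline{V'}$ to a Cauchy surface $S$ of $M$ by (BS2). Each point of $S\setminus\overline V$ has an elementary neighborhood which is causally disjoint from $U_0$. There the left side is $\pi$, because the neighborhood lies in $M^+\cap M^-$. So is the right side, because $\sS_U(g')\in\AAA(U_0)$. The two sectors agree near $S$, and hence they are equal.
\end{proof}

Fix a spacetime $M_0$ of type $\Sigma$.

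\begin{theo}\label{theo:sector}
Let $\AAA$ be an AQFT with stress tensor, and let $\pi$ be an irreducible sector on $M_0$. Then there are an FQFT $Z$ of type $\Sigma$ with local anomaly and sectors $\pi^M$ on $Z(M)$, with $\pi^{M_0}=\pi$, such that
\begin{equation}\label{eqn:schroedinger}
f^*\pi^N\,=\,\Ad Z(f)\circ\pi^M\quad,\qquad Z(s_M(g'))\,=\,\pi^M_U(\sS_U(g'))\quad.
\end{equation}
Here $f:M\to N$ is any morphism of $\Pi$, and $g'$ is supported in an elementary region $U\subseteq M$.
\end{theo}
\begin{proof}
Choose morphisms $w_M:M\to M_0$ in $\Pi$, with $w_{M_0}=\id$. Let $\pi^M=w_M^*\pi$ and let $Z(M)$ be the Hilbert space of $\pi$. By Theorem \ref{theo:generation} and Lemma \ref{lem:inner}, $\Gamma(M_0)$ preserves the unitary equivalence class of $\pi$. Hence $f^*\pi^N$ and $\pi^M$ are unitarily equivalent. They are irreducible, so the first equation in \eqref{eqn:schroedinger} determines $Z(f)$ up to a phase. This uniqueness gives functoriality and, with Lemma \ref{lem:inner}, the second equation.

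If $x$ is a loop under $U\subseteq M$, then $(x^*\pi^M)_U=\pi^M_U$. So $Z(x)$ commutes with $\pi^M_U(\AAA(U))$, and the anomaly is local.
\end{proof}

Let $\FQFT_\Sigma$ be the groupoid of irreducible FQFTs of type $\Sigma$ with local anomaly, with natural isomorphisms as morphisms. Let $\AQFT_\Sigma$ be the groupoid of triples $(\AAA,\sS,\pi)$, where $\AAA$ is an AQFT generated by the stress tensor $\sS$, and $\pi$ is a faithful irreducible sector on $M_0$. A morphism is a pair $(\zeta,u)$, where $\zeta:\AAA\to\AAA'$ is a natural isomorphism preserving stress tensors and $u$ is a unitary, up to a phase, with $\Ad u\circ\pi=\pi'\circ\zeta$.

\begin{theo}\label{theo:equivalence}
For every $m\geq2$ and every closed connected oriented $(m-1)$-manifold $\Sigma$, the assignment $Z\mapsto(\AAA_Z,\sS,\pi^{M_0})$ is an equivalence of groupoids
\begin{equation}
\FQFT_\Sigma\,\simeq\,\AQFT_\Sigma\quad.
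\end{equation}
\end{theo}
\begin{proof}
The assignment is well defined by Theorem \ref{theo:reconstruction}. A natural isomorphism $\eta:Z\to Z'$ gives maps $\Ad\eta_M:\BBB(f)\to\BBB'(f)$ which commute with $\kappa$. They define a morphism $(\zeta_\eta,\eta_{M_0})$. The resulting functor is faithful because $\Pi$ is connected.

To prove fullness, let $(\zeta,u)$ be a morphism between the images of $Z$ and $Z'$. Then $u$ intertwines $Z$ and $Z'$ on the loops $s_{M_0}(g')$ supported in elementary regions. By Theorem \ref{theo:generation} it intertwines them on $\Gamma(M_0)$, so $u=\eta_{M_0}$ for a natural isomorphism $\eta$. The sectors $\pi'^M\circ\zeta$ and $\pi'^M\circ\zeta_\eta$ agree for $M=M_0$. By \eqref{eqn:covariance} and Proposition \ref{prop:transport}, they agree for all $M$. Since the $\pi'^M$ are faithful, Lemma \ref{lem:embedding} gives $\zeta=\zeta_\eta$.

To prove essential surjectivity, apply Theorem \ref{theo:sector} to $(\AAA,\sS,\pi)$. All $\pi^M$ are faithful by Proposition \ref{prop:transport}. Since $\sS$ generates $\AAA$, they give isomorphisms $\AAA(O)\to\BBB(f)$ for all $f:O\to M$, and $Z$ is irreducible. By the first equation in \eqref{eqn:schroedinger}, these isomorphisms commute with $\Ad Z(w)$ on the algebra of $U$, for every zig-zag $w$ under $U$. Hence they commute with $\kappa$. They assemble into a natural isomorphism $\AAA\cong\AAA_Z$ which preserves the stress tensor and the sector.
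\end{proof}

\section{\label{sec:complete}On the information retained by the underlying FQFT}
An AQFT usually has more observables than its stress tensor generates. We now show that, for complete theories in dimension $m\geq3$, the underlying FQFT determines these as well. In this section $\Sigma=\bbS^n$ and all Hilbert spaces are separable.

\begin{defi}\label{def:spherical}
A \emph{spherical AQFT} consists of an FQFT $Z$ of type $\bbS^n$ and von Neumann algebras $\F(U)\subseteq\L(Z(M))$ for all elementary regions $U\subseteq M$. These must satisfy isotony, Einstein causality, the time-slice axiom and additivity, with generation understood in the von Neumann sense. We also require that $\Ad Z(f)\,\F(U)=\F(f(U))$ and that the $\F(U)$ generate $\L(Z(M))$. An isomorphism is a natural isomorphism of FQFTs which maps local algebras onto local algebras.
\end{defi}

The global algebra of $M$ is $\L(Z(M))$, so $Z$ is the underlying FQFT in the sense of \cite{BMS1}. Lemma \ref{lem:continuation} holds, with the same proof, for von Neumann algebras and normal maps.

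Let $\dS$ be de Sitter spacetime and put $H=Z(\dS)$. A \emph{cap} is an open round ball $C$ in the time-zero sphere, and $C'$ is the complementary cap. We abbreviate $\F(D(C))$ to $\F(C)$. These algebras generate $\L(H)$, and $\F(C)$ is generated by the $\F(C_0)$ with $C_0\Subset C$. The developments of hemispheres are wedges.

\begin{defi}
A spherical AQFT is \emph{complete} if it has the following properties.
\begin{itemize}
\item[(H1)] \emph{Vacuum:} the action of $SO_0(1,m)$ on $H$ given by $Z$ lifts to a continuous unitary representation. It has an invariant unit vector $\Omega$ which is a KMS state on each wedge algebra for the boosts of that wedge.
\item[(H2)] \emph{Split property:} if $C_1\Subset C_2$, there is a type I factor between $\F(C_1)$ and $\F(C_2)$.
\item[(H3)] \emph{No other sectors:} every family of normal representations of the $\F(C)$ which is compatible with inclusions is a multiple of the defining one. We call such a family a representation of $\F$.
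\end{itemize}
\end{defi}

\begin{theo}\label{theo:complete}
Let $m\geq3$. Two complete spherical AQFTs are isomorphic if and only if their underlying FQFTs are isomorphic.
\end{theo}

For the proof we may assume that the two theories $\F_1,\F_2$ have the same $Z$. Let $\B(U)$ be the von Neumann algebra generated by the representatives of $Z(s_M(g'))$ with $g'$ supported in $U$. By Section \ref{sec:groupoid}, $\B$ is covariant, additive and satisfies the time-slice axiom. Moreover, the $\B(C)$ generate $Z(\Gamma(\dS))''$.

We use a theorem of Borchers and Buchholz \cite[Theorem 3.4 and Proposition 6.1]{BB}. Consider a local, covariant and additive net on $\dS$ with a cyclic vector $\Omega$ as in (H1). Then $\Omega$ is cyclic for every local algebra, and the algebras of complementary wedges are each other's commutants.

\begin{lem}\label{lem:duality}
Let $\F$ satisfy (H1), and let $C_1\Subset C_2$ be caps.
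\begin{itemize}
\item[(a)] $\F(C_1')'\subseteq\F(C_2)$, and $\B(U)\subseteq\F(U)$ for all elementary $U\subseteq\dS$.
\item[(b)] The restriction $\pi_0$ of $\B$ to $H_0=\overline{Z(\Gamma(\dS))''\,\Omega}$ is faithful on each $\B(C)$, and $\pi_0(\B(C_1'))'\subseteq\pi_0(\B(C_2))$.
\end{itemize}
\end{lem}
\begin{proof}
Let $E$ be a hemisphere. Choose a diffeomorphism, isotopic to the identity, which maps $E$ onto a cap $C$ with $C_1\Subset C\Subset C_2$. Lemma \ref{lem:moving}(a) gives a unitary $u\in Z(\Gamma(\dS))''$ with $u\F(E)u^*\subseteq\F(C_2)$ and $u\F(E')u^*\subseteq\F(C_1')$. By wedge duality,
\[
\F(C_1')'\,\subseteq\,u\,\F(E')'\,u^*\,=\,u\,\F(E)\,u^*\,\subseteq\,\F(C_2)\quad.
\]
A perturbation supported in $D(C_2)$ is supported in $D(C_1)$ for some $C_1\Subset C_2$. Its loop is under $D(C_1')$, so its representatives commute with $\F(C_1')$. Thus $\B(C_2)\subseteq\F(C_2)$. Isometric images of the regions $D(C)$ form a basis for the topology of $\dS$, so (a) follows by additivity.

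By (a), the theorem of Borchers and Buchholz applies to $\pi_0(\B)$. The unitary $u$ preserves $H_0$ and moves $\B$ in the same way as $\F$, which gives the inclusion in (b). Finally, $\Omega$ is cyclic for $\F(C')$ and hence separating for $\B(C)$.
\end{proof}

From now on $\pi_0$ is the representation obtained from $\F_1$. The next lemma is the only place where $m\geq3$ is used.

\begin{lem}\label{lem:fusion}
There are representations $\sigma_1$ of $\F_1$ and $\sigma_2$ of $\F_2$, on one non-zero Hilbert space $K$, which agree on every $\B(C)$. Moreover, $\sigma_1(\F_1(C_1))$ commutes with $\sigma_2(\F_2(C_2))$ whenever $C_1$ and $C_2$ have disjoint closures.
\end{lem}
\begin{proof}
For a cap $E$, let $X(E)$ be the space of bounded maps $T:H_0\to H$ with $T\pi_0(b)=bT$ for all $b\in\B(E')$. By Lemma \ref{lem:duality}(b), $T_1^*T_2=\pi_0(\langle T_1,T_2\rangle)$ for a unique element $\langle T_1,T_2\rangle$ of $\bigcap_{E^+\Supset E}\B(E^+)$. Let $K_E$ be the Hilbert space obtained from $X(E)\otimes H$ and the positive form
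\[
(T_1\otimes\xi_1,\,T_2\otimes\xi_2)\,=\,(\xi_1,\,\langle T_1,T_2\rangle\,\xi_2)\quad.
\]
In this space $T\pi_0(b)\otimes\xi=T\otimes b\xi$ for $b\in\B(E)$.

Since $\pi_0$ is faithful and normal on $\B(E')$, there are countably many $T_i\in X(E)$ with $\sum_iT_iT_i^*=1$. For $E\subseteq\widetilde E$, the inclusion $X(E)\subseteq X(\widetilde E)$ induces an isometry $K_E\to K_{\widetilde E}$. It is onto, because $T\otimes\xi=\sum_iT_i\otimes\langle T_i,T\rangle\xi$ in $K_{\widetilde E}$. The same formula shows that $K_E$ is separable. Caps form a basis of connected open sets, so the $K_E$ form a locally constant system of Hilbert spaces on $\bbS^n$. As $\bbS^n$ is simply connected, we can identify them all with one space $K$, compatibly with inclusions.

For $y\in\F_2(C)$, define $\sigma_2(y)$ on $K_C$ by $T\otimes\xi\mapsto yT\otimes\xi$. This makes sense because $y$ commutes with $\B(C')$. For $x\in\F_1(C)$, choose $E\Subset C'$ and define $\sigma_1(x)$ on $K_E$ by $T\otimes\xi\mapsto T\otimes x\xi$. This makes sense because $x$ commutes with all $\langle T_1,T_2\rangle$. It does not depend on $E$, since the caps $E\Subset C'$ form a directed set. Both maps are normal representations and are compatible with inclusions. They commute on caps with disjoint closures, as one sees by taking $E=C_2$.

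Let $b\in\B(C)$. Choose $E\Subset C'$ and a cap $\widetilde E\supseteq C\cup E$. For $T\in X(E)$ we have $bT=T\pi_0(b)$. So in $K_{\widetilde E}$,
\[
\sigma_2(b)(T\otimes\xi)\,=\,T\pi_0(b)\otimes\xi\,=\,T\otimes b\xi\,=\,\sigma_1(b)(T\otimes\xi)\quad.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:abelian}
Let $\F,\G$ be $\F_1,\F_2$ in either order. Let $\sigma$ be a representation of $\G$ on $H\otimes L$ with $\sigma(b)=b\otimes1$ on every $\B(C)$. Suppose that $\sigma(\G(C_1))$ commutes with $\F(C_2)\otimes1$ for caps with disjoint closures. Then there is an abelian von Neumann algebra $\mathcal A\subseteq\L(L)$ such that
\begin{equation}
\sigma(\G(C))\,\subseteq\,\F(C^+)\,\overline\otimes\,\mathcal A\qquad\text{for all }C\Subset C^+\quad.
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem:duality}(a), $\sigma(\G(C))\subseteq\F(C^+)\,\overline\otimes\,\L(L)$. Let $\mathcal A(C)$ be generated by the slices $(\omega\otimes\id)(\sigma(y))$, for $y\in\G(C)$ and normal functionals $\omega$. Its commutant consists of those $z$ for which $1\otimes z$ commutes with $\sigma(\G(C))$.

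Let $C_1\subseteq C_2\Subset E$. Lemma \ref{lem:moving}(a) gives a unitary $u\in\B(E)$ with $u\G(C_2)u^*\subseteq\G(C_1)$. Since $\sigma(u)=u\otimes1$, we obtain $\mathcal A(C_1)=\mathcal A(C_2)$. Any two caps are linked by a chain of inclusions, so $\mathcal A=\mathcal A(C)$ does not depend on $C$.

Now take $C_1,C_2$ with disjoint closures. By (H2) we can write $H=H_1\otimes H_2$ so that $\sigma(\G(C_i))$ acts on $H_i\otimes L$. These two algebras commute, because $C_1$ and $C_2$ lie in a common cap. Slicing the commutator with product functionals $\omega_1\otimes\omega_2$ shows that $\mathcal A(C_1)$ commutes with $\mathcal A(C_2)$. Hence $\mathcal A$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:complete}]
\emph{Step 1: we represent $\F_2$ on $H$, relatively local to $\F_1$.} By (H3) for $\F_1$, we can write $K=H\otimes L$ with $\sigma_1(x)=x\otimes1$. By Lemma \ref{lem:abelian}, $\sigma_2$ takes values in $\L(H)\,\overline\otimes\,\mathcal A\cong L^\infty(Y;\L(H))$, for a standard probability space $Y$.

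Take a countable dense set of caps $C_j$. For each pair $\alpha=(j,k)$ with $C_j\Subset C_k$, choose a type I factor $N_\alpha$ between $\F_2(C_j)$ and $\F_2(C_k)$. Its minimal projections generate a separable $C^*$-algebra $\mathcal K_\alpha$. The restriction of $\sigma_2$ to $\mathcal K_\alpha$ disintegrates into representations $\sigma_\alpha^\lambda$ on $H$, for $\lambda\in Y$. Almost all of them are non-degenerate, because $1$ is a countable sum of minimal projections. They therefore extend to normal representations of $N_\alpha$. For each fixed $y\in N_\alpha$, we have $\sigma_2(y)(\lambda)=\sigma_\alpha^\lambda(y)$ almost everywhere, as follows by multiplying with a countable dense subset of $\mathcal K_\alpha$.

Consider the following statements, for $\alpha=(j,k)$, $\beta=(j',k')$ and $C_l\subseteq C_j\cap C_{j'}$:
\begin{itemize}
\item $\sigma_\alpha^\lambda=\sigma_\beta^\lambda$ on $\F_2(C_l)$;
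\item $\sigma_\alpha^\lambda$ is the identity on $\B(C_l)$;
\item $\sigma_\alpha^\lambda(\F_2(C_l))$ commutes with $\F_1(C_i)$ if $C_l$ and $C_i$ have disjoint closures.
\end{itemize}
By normality they can be tested on countable sets, so they all hold for almost every $\lambda$. Fix such a $\lambda$. By additivity, the $\sigma_\alpha^\lambda$ define a representation $\sigma$ of $\F_2$ on $H$. It is the identity on $\B$, and it commutes with $\F_1$ on caps with disjoint closures.

\emph{Step 2: we identify the algebras of caps.} By (H3) for $\F_2$, there is a unitary $v:H\to H\otimes L'$ with $v\sigma(y)v^*=y\otimes1$. Lemma \ref{lem:abelian} applies to the representation $\Ad v$ of $\F_1$. It gives $v\F_1(C)v^*\subseteq\F_2(C^+)\,\overline\otimes\,\mathcal A_1$ with $\mathcal A_1$ abelian. The $\F_1(C)$ generate $\L(H)$, so $L'$ is one-dimensional.

Thus $v$ is a unitary on $H$ which commutes with every $\B(C)$, and $v\F_1(C)v^*\subseteq\F_2(C^+)$. Lemma \ref{lem:duality}(a) also gives $\sigma(\F_2(C))\subseteq\F_1(C^+)$, i.e.\ $\F_2(C)\subseteq v\F_1(C^+)v^*$. Exhausting a cap by smaller caps yields $v\F_1(C)v^*=\F_2(C)$.

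\emph{Step 3: we extend to all spacetimes.} Since $v$ commutes with $Z(\Gamma(\dS))$ and $\Pi$ is connected, $v$ extends to a natural automorphism of $Z$. After applying it to $\F_1$, we may assume that $\F_1(C)=\F_2(C)$ for all caps.

Let $U\subseteq M$ be elementary, and let $W\Subset W'$ be balls in a Cauchy surface of $U$. Extend $\overline{W'}$ to a Cauchy surface of $M$ by (BS2). By the disc theorem, there is a marking-preserving diffeomorphism from it to the time-zero sphere which maps a ball between $W$ and $W'$ onto a cap $C$. Lemma \ref{lem:moving}(b) gives a morphism $w:\dS\to M$ of $\Pi$ with
\[
\F_1(D(W))\,\subseteq\,\Ad Z(w)\,\F_1(C)\,=\,\Ad Z(w)\,\F_2(C)\,\subseteq\,\F_2(D(W'))\,\subseteq\,\F_2(U)\quad,
\]
where the developments are taken in $U$. By additivity $\F_1(U)\subseteq\F_2(U)$, and by symmetry they are equal.
\end{proof}

\begin{rem}
The theorem fails for $m=2$. The right-moving null geodesics of a spacetime of type $\bbS^1$ form a circle. A diffeomorphism covariant conformal net therefore defines a spherical AQFT: one assigns to $U$ the algebra generated by the intervals of geodesics meeting $U$. Its FQFT depends only on the projective representation of $\mathrm{Diff}^+(\bbS^1)$.

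The nets of the even unimodular lattices $E_8\oplus E_8$ and $D_{16}^+$ are completely rational with only the vacuum sector \cite{DX,KLM}, so they give complete theories. They have central charge $16$ and the same character. Hence they carry equivalent Virasoro representations and have isomorphic FQFTs. They are not isomorphic, because such a net determines its vertex operator algebra \cite{CKLW}, and the two weight-one Lie algebras differ.
\end{rem}

\begin{rem}
Hypothesis (H3) is the analogue on the sphere of the trivial superselection structure assumed in \cite{CC}. For massive free scalar fields on Minkowski spacetime see \cite{Driessler}. We have not assumed that the stress tensor generates $\F$, and in general it does not: every internal symmetry commutes with $Z$ up to phases, and in the example of Remark \ref{rem:KG} the algebras $\B(U)$ contain only even operators. For the same reason Theorem \ref{theo:complete} is a statement about isomorphism classes only. It does not say that every isomorphism of FQFTs preserves the local algebras.
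\end{rem}

\appendix
\section{\label{app:Lorentz}Lorentzian geometric details}
This appendix proves the geometric statements used in the main text.

\begin{lem}\label{lem:pert}
Let $g'\in\P(U,t)$ have support $K$. Time-orient $g'$ by $t$ on $U$, and like $g$ outside $K$.
\begin{itemize}
\item[(a)] $g$ and $g'$ have the same regions containing $K$, and the same sets $J^\pm(K')$ for compact $K'\supseteq K$.
\item[(b)] An inextendible $g'$-causal curve avoids $K$ near both of its ends. A Cauchy surface of $M$ in the past or in the future of $K$ is also Cauchy for $g'$. In particular, $M[g']$ is a spacetime, and $M^\pm$ are Cauchy regions in it.
\item[(c)] If $M$ has type $\Sigma$, then $M^+$ and $M^-$ induce the same marking on $M[g']$.
\end{itemize}
\end{lem}
\begin{proof}
Item (a) holds because the segments of a curve outside $K$ are causal for one metric if and only if they are causal for the other.

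For (b), suppose that a future-directed $g'$-causal curve returns to $K$ arbitrarily near its future end. By (a) it eventually stays in $U$, and there $t$ is increasing and bounded along it. On a compact neighborhood $K_1\subset U$ of $K$, its Riemannian speed is bounded by a multiple of the derivative of $t$. So its length inside $K_1$ is finite. It therefore eventually stays in $K_1$ and has an endpoint. This proves the first statement.

Let $S$ be a Cauchy surface with $K\subset I^+(S)$. An inextendible $g'$-timelike curve which meets $K$ is a past-inextendible $g$-timelike curve before its first visit, so it crosses $S$ once. Afterwards it stays in $J^+(K)$, which does not meet $S$. Curves avoiding $K$ also cross $S$ once. The other case is symmetric.

For (c), interpolate from $g$ to $g'$ with constant weight $\lambda\in[0,1]$. Choose a timelike vector field for $g$ which equals the unit normal $\nu$ near $K$, and replace it there by the interpolated normal. The resulting flows, from a Cauchy surface in the past of $K$ to one in its future, form an isotopy.
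\end{proof}

\begin{lem}\label{lem:mixed}
In the situation of (C2), put $F=J^+(K_+)$ and $P=J^-(K_-)$, computed with $g_0$. For each of the metrics $g_0,g_+,g_-$ and $g_++g_--g_0$, the set $F$ is a future set, $P$ is a past set, and the complement $W$ of $F\cup P$ is a Cauchy region.
\end{lem}
\begin{proof}
The sets $F$ and $P$ are closed and disjoint, and the four metrics agree on $W$. A future-directed causal curve leaving $F$ would run through $W$ just after an exit point. There it is $g_0$-causal, so it stays in $F$, a contradiction. Hence $F$ is a future set, and likewise $P$ is a past set. So $W$ is causally convex.

By Lemma \ref{lem:pert}(b), an inextendible timelike curve is $g_0$-timelike near its ends. It is therefore contained neither in $F$ nor in $P$. Being connected, it meets $W$. It follows that a Cauchy surface of $W$ is a Cauchy surface of the whole spacetime.
\end{proof}

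\begin{lem}\label{lem:propagation}
If an open set $A$ satisfies (P) and contains an open subset $V$ of a Cauchy surface, then $D(V)\subseteq A$.
\end{lem}
\begin{proof}
We use Calabi's support function argument. Work in the spacetime $D(V)$, with Lorentzian distance $d$. Suppose that $p\in I^+(V)\setminus A$; the past is treated in the same way. Choose $q\in I^+(p)$. The continuous function $d(\cdot,q)$ attains a positive maximum on the compact set $(J^-(q)\cap J^+(V))\setminus A$, say at $x$. Then $x\in I^-(q)\cap I^+(V)$, so $x$ is a local maximum of $d(\cdot,q)$ on the complement of $A$.

Take $y\neq x$ close to $x$ on a maximizing geodesic from $x$ to $q$. Then $f=-d(\cdot,y)$ is smooth and temporal near $x$. For $z$ near $x$ we have $d(z,q)\geq d(z,y)+d(y,q)$, with equality at $z=x$. Hence $f\geq f(x)$ on the complement of $A$ near $x$. By (P), $x\in A$, a contradiction.
\end{proof}

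\begin{lem}\label{lem:embedding}
Let $O$ be elementary, with a Cauchy temporal function $t$. Every compact subset lies in a relatively compact elementary region $O'=D(V)\cap\{|t|<T\}$, where $V$ is a ball in $\{t=0\}$. Every such region admits a $\Loc$-morphism to a spacetime of type $\Sigma$.
\end{lem}
\begin{proof}
For $K$ compact, the sets $J(K)\cap\{|t|\leq T\}$ are compact. This gives the first statement. Split $O\cong\bbR\times\bbR^n$, and choose a ball $V_1$ with $J(\overline{O'})\cap\{|t|\leq T\}\subset[-T,T]\times V_1$. Embed a neighborhood of $\overline{V_1}$ in $\Sigma$, preserving orientations. By interpolation, extend the metric on $(-T,T)\times\overline{V_1}$ to a cylinder $(-T,T)\times\Sigma$. A causal curve in the cylinder which starts in $O'$ never leaves $(-T,T)\times V_1$. Hence $O'$ is causally convex in the cylinder.
\end{proof}

\begin{lem}\label{lem:moving}
(a) Let $V_0$ be open in a Cauchy surface $S$ of $M$. Let $\varphi$ be isotopic to the identity through diffeomorphisms of $S$ supported in a compact subset of $V_0$. Let $W_i,W_i'\subset S$ be finitely many balls with $\varphi(\overline{W_i})\subseteq W_i'$. Then there is a perturbation $g'$ supported in $D(V_0)$ such that $a^{-1}r$ maps the algebra of $D(W_i)$ into that of $D(W_i')$, for all $i$.

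(b) Let $\varphi:S_1\to S_2$ be a marking-preserving diffeomorphism between Cauchy surfaces of spacetimes $M_1,M_2$ of type $\Sigma$. Let $W,W'\subset S_1$ and $C\subset S_2$ be balls with $\varphi(W)\Subset C\Subset\varphi(W')$. Then there is a morphism $w:M_2\to M_1$ of $\Pi$ which maps the algebra of $D(C)$ to an algebra between those of $D(W)$ and $D(W')$.

The choices of $g'$ and $w$ do not depend on the theory. The statements hold for every covariant assignment of algebras to elementary regions which satisfies isotony and the time-slice axiom.
\end{lem}
\begin{proof}
By the time-slice axiom, a zig-zag which identifies neighborhoods of a ball identifies the algebras of its developments. Moreover, let $W_1,W_2$ be balls in two Cauchy surfaces. If every inextendible causal curve through $W_1$ meets $W_2$, then $D(W_1)\subseteq D(W_2)$.

For (a), split $M\cong\bbR\times S$ with $S=\{t=0\}$. Let $\varphi_\lambda$ be the isotopy, and put $\Phi(t,x)=(t,\varphi_{\lambda(t)}(x))$, where $\lambda(t)=0$ for $t\leq\delta$ and $\lambda(t)=1$ for $t\geq2\delta$. Let $g'$ equal $\Phi_*g$ for $t\leq3\delta$ and $g$ for $t\geq4\delta$, and interpolate in between. For small $\delta$ it is supported in $D(V_0)$.

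Follow a $g'$-causal curve from a point $(0,x)$ with $x\in\overline{W_i}$. Up to time $2\delta$, its image under $\Phi^{-1}$ is $g$-causal. After that its speed is bounded independently of $\delta$. So at time $5\delta$ it lies within $O(\delta)$ of $\varphi(x)$. Choose balls $W_i''$ with $\varphi(\overline{W_i})\subseteq W_i''\Subset W_i'$. For small $\delta$ we obtain
\[
D(W_i)\subseteq D(\{5\delta\}\times W_i'')\ \text{ in }M[g']\quad,\qquad D(\{5\delta\}\times W_i'')\subseteq D(W_i')\ \text{ in }M\quad.
\]
The zig-zag $r$ identifies neighborhoods of $\{t=0\}$, and $a$ identifies neighborhoods of $\{t=5\delta\}$. This proves (a).

For (b), write $M_i=(\bbR\times\Sigma,g_i)$ so that $S_i=\{t=0\}$ and $\varphi$ is the identity. Let $g$ interpolate from $g_1$ on $\{t\leq\delta\}$ to $g_2$ on $\{t\geq2\delta\}$, and let $w$ be the zig-zag
\[
M_2\leftarrow\{t>2\delta\}\to(\bbR\times\Sigma,g)\leftarrow\{t<\delta\}\to M_1\quad.
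\]
Causal curves of $g$ and of $g_2$ move by $O(\delta)$ between the times $0$ and $3\delta$. The two inclusions follow as in (a), by passing through balls in $\{t=3\delta\}$ slightly smaller and slightly larger than $C$.
\end{proof}

\end{document}
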